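# Fluctuations and large deviations in random $m$-ary heaps built by repeated insertion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic distribution of the number of swaps made when an $m$-ary heap is built from a random permutation by Williams' method of repeated insertion. For every $m\ge2$ the variance is asymptotically linear and the limit law is normal. We prove a local limit theorem and a Berry–Esseen bound of optimal order, and show that the mean is linear up to a term of order $\log^2 n$. We also prove a Bernstein-type inequality and identify the exponential rates of both tails. The Laplace transform of the cost has a phase change at $\log m$: its growth is exponential below this value and superexponential above it. The proofs combine asymptotic transfer for the heap recurrence with a walk that records the effect of a single key.

## 1 Introduction

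Heaps were introduced by Williams [19] in 1964 for sorting, and they remain the standard array implementation of priority queues. His way of building one is to insert the keys one at a time, letting each rise towards the root until it meets a smaller key. In the worst case this takes order $n\log n$ swaps. For a random permutation of $n$ keys, Bollobás and Simon [1] showed that the number $C_n$ of swaps has linear mean. Hayward and McDiarmid [12] then proved for binary heaps that $C_n/n$ tends, in mean and in probability, to a constant $\omega\approx1.3$.

The question we address is "how does $C_n$ fluctuate about $\omega n$?" For Floyd's bottom-up construction [10] the corresponding cost is known to be asymptotically normal [14]. For Williams' construction, to our knowledge, neither the order of the variance nor a limit law has been established. We show that, for every branching factor $m\ge2$,

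$$
\frac{C_n-\omega n}{\sigma\sqrt n}\xrightarrow{d}\mathcal N(0,1),
$$

where $\omega$ and $\sigma>0$ depend only on $m$.

The two constructions differ in an essential way. Floyd's method produces a uniformly random heap, and its cost is a sum of independent variables. Williams' method does not preserve uniformity: four of the six permutations of three keys produce the binary heap $(1,3,2)$. One can still write

$$
C_n=C^{(2)}+\cdots+C^{(m+1)}+\tau_n, \tag{1}
$$

where the $C^{(c)}$ are the independent costs of building the subtrees of the root separately. But the toll $\tau_n$ now depends on the keys of all these subtrees. Whenever a new minimum arrives, the root pushes its former key into a subtree, and that key affects later insertions there.

The toll is nevertheless small, for the following reason. If we record only which keys lie below a given threshold, then *changing one input key alters the heap at no more than one node, and that node moves down the tree along an explicit walk*. It follows that $\tau_n$ has order $\log^2n$ and is only weakly correlated with the other terms in (1).

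The tails are not determined by this estimate alone. A decreasing input has probability $1/n!$ and costs about $n\log_m n$ swaps, so $\mathbb E e^{\theta C_n}$ grows superexponentially when $\theta>\log m$. We prove that this is the exact threshold:

$$
\frac1n\log\mathbb E e^{\theta C_n}\longrightarrow
\begin{cases}\Lambda(\theta)<\infty,&\text{if }\theta<\log m;\\ \infty,&\text{if }\theta>\log m.\end{cases}
$$

## 2 $M$-ary heaps

### 2.1 Insertion and its cost

Fix $m\ge2$. Number the nodes of the infinite $m$-ary tree in level order, so that the children of $u$ are $m(u-1)+2,\dots,mu+1$. We write $|u|$ for the depth of $u$, and $u\prec j$ if $u$ is a proper ancestor of $j$. The tree $T_n=\{1,\dots,n\}$ has height $L=|n|$. It is *perfect* if $n=p_h$ for some $h$, where

$$
p_h:=\frac{m^{h+1}-1}{m-1},\qquad \ell_h:=p_h+\frac1{m-1}=\frac{m^{h+1}}{m-1}.
$$

Let $X_1,X_2,\dots$ be independent and uniform on $(0,1)$. At time $j$, the key $X_j$ is put in node $j$ and is swapped with the key of its parent for as long as that key is larger. Let $H_t(u)$ be the key in node $u$ after time $t$. The cost of the $j$th insertion and the total cost are

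$$
S_j:=\#\{u\prec j:H_{j-1}(u)>X_j\},\qquad C_n:=\sum_{j\le n}S_j .
$$

These depend only on the relative order of the keys. Put $\mu_n:=\mathbb EC_n$ and $V_n:=\mathbb V(C_n)$.

Logarithms are natural unless a base is shown. The positive constants $c,K$, and those implied by $O(\cdot)$, depend only on $m$ unless stated otherwise. They may change from line to line.

### 2.2 Earlier results

Porter and Simon [17] and Doberkat [7] studied a single insertion into a uniformly random binary heap. Since insertion destroys uniformity, their results do not determine $\mu_n$. For $m=2$, Bollobás and Simon [1] bounded the expected number of swaps per insertion by about $1.7645$, and Frieze [11] gave a bound that holds with high probability. The closest work to ours is that of Hayward and McDiarmid [12], who proved that $\mu_n=(\omega+o(1))n$ and that $C_n$ is within $\varepsilon n$ of this value with high probability.

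Floyd's method is better understood. Its mean cost is treated by Knuth [15, §5.2.3] and Doberkat [8], its limit law by Hwang and Steyaert [14], and its $m$-ary version by Chen and Chen [4]. The last two papers also study the deterministic heap recurrence of Section 3.1.

### 2.3 Moments, limit law and tails

**Theorem 2.1.** *There are constants $\omega>0$ and $\sigma^2\ge (m-1)/(12m^2)$ such that*

$$
\mu_n=\omega n+O(\log^2n),\qquad V_n=\sigma^2n+O(\log^7n).
$$

*The error term for the mean is sharp: if $T_n$ is perfect, then*

$$
\mu_n=\omega n-\frac{\log^2n}{2(m-1)\log m}+O(\log n).
$$

Series for $\omega$ and $\sigma^2$ are given in (8) and (9).

**Theorem 2.2.** *Let $\Phi$ be the standard normal distribution function. Then*

$$
\sup_{x\in\mathbb R}\left|\mathbb P\left(\frac{C_n-\mu_n}{\sqrt{V_n}}\le x\right)-\Phi(x)\right|=O(n^{-1/2}),
$$

*and, uniformly in $k\in\mathbb Z$,*

$$
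\mathbb P(C_n=k)=\frac{e^{-(k-\mu_n)^2/(2V_n)}}{\sqrt{2\pi V_n}}+O(n^{-1}).
$$

The rate $n^{-1/2}$ is optimal because $C_n$ is integer-valued. These two theorems imply the limit law stated in the Introduction.

**Theorem 2.3.** *For all $n\ge1$ and $x\ge0$,*

$$
\mathbb P(|C_n-\mu_n|\ge x)\le2\exp\bigl(-c\min\{x^2/n,\,x\}\bigr).
$$

**Theorem 2.4.** *For $\theta\neq\log m$, the limit $\Lambda(\theta):=\lim n^{-1}\log\mathbb Ee^{\theta C_n}$ exists. It is finite if $\theta<\log m$ and infinite if $\theta>\log m$. Put $I(x):=\sup_{\theta<\log m}(\theta x-\Lambda(\theta))$. Then*

$$
\begin{aligned}
n^{-1}\log\mathbb P(C_n\ge xn)&\to-I(x)&&(x>\omega),\\
n^{-1}\log\mathbb P(C_n\le xn)&\to-I(x)&&(0<x<\omega).
\end{aligned}
$$

*In both ranges $0<I(x)<\infty$, and $I(x)\sim x\log m$ as $x\to\infty$.*

Several of our tools are standard. We use asymptotic transfer in the sense of [5], and the general principle that small tolls lead to normal laws is developed in [13]. Replacing keys by threshold indicators is the zero–one device of sorting networks [15, §5.3.4]. Following a single discrepancy is the idea of a second-class particle [16]. The main new steps are Lemmas 3.2, 3.4 and 5.1.

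Section 3 treats the mean and the variance, Section 4 the normal approximation, and Section 5 the tails. Section 6 carries the results over to the number of comparisons.

## 3 Mean and variance

### 3.1 The recurrence and asymptotic transfer

Let $n(u)$ be the size of the subtree of $T_n$ rooted at $u$. With its inherited order, this subtree is a copy of $T_{n(u)}$. Among the subtrees rooted at a given depth, at most one is not perfect. With $p_{-1}=0$, we have

$$
p_{L-|u|-1}\le n(u)\le p_{L-|u|}\le2m^{L-|u|},\qquad m^{L-1}\le n\le 2m^L.
$$

Let $C^{(u)}$ be the cost of running the algorithm in the subtree at $u$ alone, on the keys $X_j$ indexed by its nodes. Let $\tau^{(u)}$ be $C^{(u)}$ minus the sum of $C^{(c)}$ over the children $c$ of $u$. Then

$$
C_n=\sum_{u\le n}\tau^{(u)}, \tag{2}
$$

and $\tau^{(u)}$ is distributed as $\tau_{n(u)}$. The tolls at a given depth are independent.

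Write $Y_n:=C_n-\tau_n$. If $X_1$ is replaced by $0$, the root never changes and its subtrees evolve separately. Thus *$Y_n$ is the cost of the input $(0,X_2,\dots,X_n)$*.

Below, sums over $c$ run over the $m$ children of the root, with $n(c)=0$ if $c>n$.

**Proposition 3.1.** *Let $a_0=0$ and $a_n=\sum_ca_{n(c)}+b_n$ for $n\ge1$.*

*(i) If $|b_n|\le Bn^\alpha$ with $0\le\alpha<1$, then $|a_n|\le K_\alpha Bn$.*

*(ii) If $b_n=\kappa\log^rn+O(\log^{r-1}n)$ for an integer $r\ge1$, then*

$$
a_n=\gamma n+O(\log^rn),\qquad \gamma:=\sum_{h\ge0}\frac{b_{p_h}}{\ell_h}.
$$

*For perfect $T_n$, moreover, $a_n=\gamma n-\frac{\kappa}{m-1}\log^rn+O(\log^{r-1}n)$. The implied constants may depend on $(b_n)$.*

*Proof.* For (i), use $a_n=\sum_ub_{n(u)}$ and $\sum_{d\le L} m^d(2m^{L-d})^\alpha=O(n)$.

For (ii), note that $n+\frac1{m-1}$ solves the homogeneous recurrence. Hence $e_n:=a_n-\gamma(n+\frac1{m-1})$ satisfies the same recurrence as $a_n$. From $a_{p_h}/\ell_h=\sum_{i\le h}b_{p_i}/\ell_i$ we get

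$$
e_{p_h}=-\sum_{i>h}m^{h-i}b_{p_i}=-\frac{\kappa}{m-1}\log^rp_h+O(h^{r-1}).
$$

For general $n$, at least $m-1$ subtrees of the root are perfect, with sizes of order $n$. Their contributions cancel $b_n$ up to $O(\log^{r-1}n)$. Therefore $e_n=e_{n'}+O(\log^{r-1}n)$, where $n'$ is the size of the remaining subtree. Iterating at most $L+1$ times proves the claim. ∎

### 3.2 The effect of one key

For $0<v\le1$, let $F_t(v):=\{u\le t:H_t(u)<v\}$. This set contains the ancestors of each of its elements. It is unchanged at time $j$ if $X_j\ge v$. If $X_j<v$, it gains the first node on the path from the root to $j$ that it does not yet contain. Also,

$$
S_j=\#\{u\prec j:u\notin F_{j-1}(X_j)\}.
$$

Fix an index $i$. For each $v$ we define a walk $(W_t(v))_{t\ge i}$. It starts at the first node on the path from the root to $i$ that is not in $F_{i-1}(v)$. For $j>i$, put

$$
P_j(v):=\mathbf 1\{W_{j-1}(v)\prec j\},
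$$

and say that $j$ is *probed* if $P_j(v)=1$. If $j$ is probed and $X_j<v$, the walk steps at time $j$ to the child lying in the direction of $j$. Otherwise it stays where it is.

The walk makes at most $L$ steps by time $n$. The function $P_j(\cdot)$ depends only on the keys $X_k$ with $k<j$ and $k\ne i$.

A superscript $0$ will refer to the input in which $X_i$ is replaced by $0$.

**Lemma 3.2.** *Let $t\ge i$. If $X_i<v$, then $F^0_t(v)=F_t(v)$. If $X_i\ge v$, then $F_t^0(v)$ is the disjoint union of $F_t(v)$ and $\{W_t(v)\}$. Consequently,*

$$
S_j-S_j^0=\mathbf 1\{X_j<X_i\}\,P_j(X_j)\qquad(j>i).
$$

*Proof.* The first case is immediate. In the second, the assertion holds at time $i$. Suppose it holds at time $j-1$, and write $w=W_{j-1}(v)$.

If $X_j\ge v$, nothing changes. If $X_j<v$ and $j$ is not probed, the two sets agree along the path to $j$ and gain the same node.

Suppose finally that $X_j<v$ and $w\prec j$. Every proper ancestor of $w$ belongs to both sets, and no proper descendant of $w$ belongs to either. So $F$ gains $w$, while $F^0$ gains the child of $w$ in the direction of $j$. This completes the induction. The formula follows on taking $v=X_j$. ∎

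With $i=1$, the walk starts at the root and we obtain an explicit form of the toll:

$$
\tau_n=\sum_{j=2}^n\mathbf 1\{X_j<X_1\}\,P_j(X_j). \tag{3}
$$

In particular, $0\le\tau_n\le n$.

For $n\ge2$ and any $i$, define

$$
N(v):=\sum_{i<j\le n}P_j(v),\qquad \rho:=\sum_{i<j\le n}P_j(X_j).
$$

Put $a(v):=\min\{n,L/v\}$ and $A:=L(1+\log n)$, so that $\int_0^1a(v)\,dv\le A$.

**Lemma 3.3.** *We have $\mathbb EN(v)\le a(v)$, $\mathbb EN(v)^2\le3a(v)^2$ and $\mathbb Ee^{\rho/(3A)}\le2$.*

*Proof.* Let $\mathcal F_t=\sigma(X_1,\dots,X_t)$. Each probe causes a step with conditional probability $v$, and there are at most $L$ steps. Hence, for $t\ge i$,

$$
\mathbb E\Bigl[\sum_{t<j\le n}P_j(v)\Bigm|\mathcal F_t\Bigr]\le a(v).
$$

Since $\mathbb E[P_j(X_j)\mid\mathcal F_{j-1}]=\int_0^1P_j(v)\,dv$, the same bound holds for the variables $P_j(X_j)$ with $A$ in place of $a(v)$.

Write a binomial coefficient as a sum over increasing tuples of indices, and condition successively from the last index. This gives

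$$
\mathbb E\binom{N(v)}k\le a(v)^k,\qquad \mathbb E\binom\rho k\le A^k.
$$

The first two claims follow because $a(v)\ge1$. For the third, use $\mathbb E(1+\frac1{2A})^\rho\le2$ and $e^{1/(3A)}\le1+\frac1{2A}$. ∎

Let $X'$ be an independent copy of $X=(X_1,\dots,X_n)$. For a function $f$ of the input, let $\Delta_if$ be $f(X)$ minus its value after $X_i$ is replaced by $X_i'$.

By Lemma 3.2, $C_n-C_n^0\in[-L,\rho]$, so $|\Delta_iC_n|\le L+\rho$. We apply this within the subtree of the root that contains $i$. Together with (3) and Lemma 3.3, it gives

$$
\|\tau_n\|_r+\max_i\|\Delta_iY_n\|_r=O(r\log^2n),\qquad\text{uniformly in }r\ge1. \tag{4}
$$

The next lemma shows that only a few keys influence the toll. For complex variables, we write $\mathrm{Cov}(f,g)=\mathbb Efg-\mathbb Ef\,\mathbb Eg$.

**Lemma 3.4.** *Let $q=2+\log n$. For every $1$-Lipschitz function $\varphi:\mathbb R\to\mathbb C$ and every bounded function $g$ of the input,*

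$$
|\mathrm{Cov}(\varphi(\tau_n),g)|\le K\log^3n\cdot\max_i\|\Delta_ig\|_q .
$$

*Proof.* We first show that

$$
\sum_{i\le n}\mathbb E|\Delta_i\tau_n|=O(\log^3n). \tag{5}
$$

Use (3), with the walk started at time $1$. Resampling $X_1$ contributes at most $2\mathbb E\tau_n\le2A$. The effect of resampling $X_j$ on the $j$th summand, added over $j$, is also at most $2A$.

Now let $2\le i<j$. Resampling $X_i$ can change $P_j(v)$ only if $i$ is probed and one of $X_i,X_i'$ is less than $v$. By the symmetry between $X_i$ and $X_i'$,

$$
\mathbb E|\Delta_iP_j(v)|\le2\,\mathbb E\bigl[P_i(v)P_j(v)\,(\mathbf 1\{X_i<v\}+v)\bigr].
$$

The sum $\sum_iP_i(v)\mathbf 1\{X_i<v\}$ counts steps, so it is at most $L$. Summing over $i<j$ and integrating over the value $v$ of $X_j$, we obtain at most

$$
2\int_0^1\mathbb E\bigl[N(v)(L+vN(v))\bigr]dv\le8L\int_0^1a(v)\,dv\le8LA.
$$

This proves (5).

Next we use a standard interpolation (see, for example, [3]). Put $X^{[i]}=(X_1',\dots,X_{i-1}',X_i,\dots,X_n)$. Telescoping $g(X)-g(X')$, and then exchanging $X_i$ with $X_i'$ in the $i$th term, gives

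$$
\mathrm{Cov}(f,g)=\frac12\sum_i\mathbb E\bigl[\Delta_if\cdot\bigl(g(X^{[i]})-g(X^{[i+1]})\bigr)\bigr].
$$

The difference in the inner bracket has the law of $\Delta_ig$. Let $q'$ be the exponent conjugate to $q$. Since $|\Delta_i\tau_n|\le n$, we have

$$
\sum_i\|\Delta_i\tau_n\|_{q'}\le n^{1/q}\sum_i(\mathbb E|\Delta_i\tau_n|)^{1/q'}\le n^{2/q}\Bigl(\sum_i\mathbb E|\Delta_i\tau_n|\Bigr)^{1/q'}.
$$

As $n^{2/q}\le e^2$, the lemma follows from (5) and Hölder's inequality. ∎

### 3.3 Asymptotics of the mean

Take $i=1$. Since $\mathbb E|W_n(v)|=v\,\mathbb EN(v)$, formula (3) gives

$$
\mathbb E\tau_n=\int_0^1\frac{1-v}{v}\,\mathbb E|W_n(v)|\,dv. \tag{6}
$$

**Lemma 3.5.** *Uniformly for $1/n\le v\le1$, we have $\mathbb E|W_n(v)|=\log_m(nv)+O(1)$.*

*Proof.* After reaching a node at depth $d$, the walk can leave it only if a later key of its subtree is less than $v$. Thus $\mathbb P(|W_n(v)|>d)\le2vm^{L-d}$. Summing over $d$, with each term also bounded by $1$, gives the upper bound.

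For the lower bound, let $\delta_d:=d-|W_{p_d}(v)|\ge0$ be the lag of the walk when level $d$ is complete. Let $k\ge1$, and suppose that $\delta_d\le k$. If $\delta_d\le k-2$, then $\delta_{d+1}\le k-1$ automatically.

Otherwise, let $b$ be the current node if $\delta_d=k-1$, and its first child if $\delta_d=k$. The $m^k$ descendants of $b$ at depth $d+1$ are the first descendants of the current node to arrive at that depth. If two of them have keys less than $v$, then $\delta_{d+1}\le k-1$.

A binomial variable $B$ with parameters $m^k$ and $v$ satisfies $\mathbb P(B\le1)\le2\,\mathbb E(B+1)^{-1}\le2/(vm^k)$. Hence

$$
\mathbb P(\delta_{d+1}\ge k)\le\mathbb P(\delta_d\ge k+1)+\frac2{vm^k}.
$$

Since $\delta_0=0$, we obtain $\mathbb P(\delta_d\ge k)\le4/(vm^k)$, and so $\mathbb E\delta_d\le\log_m(1/v)+O(1)$. Take $d=L-1$. ∎

The range $v<1/n$ contributes at most $1$ to (6). Therefore

$$
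\mathbb E\tau_n=\frac{\log^2n}{2\log m}+O(\log n). \tag{7}
$$

Proposition 3.1(ii) now yields both assertions on the mean in Theorem 2.1, with

$$
\omega=\sum_{h\ge1}\frac{\mathbb E\tau_{p_h}}{\ell_h}. \tag{8}
$$

The terms are positive rationals of size $O(h^2m^{-h})$. For $m=2$, the series begins $\frac5{24}+\frac{41}{160}+\cdots$.

### 3.4 Asymptotics of the variance

By (1),

$$
V_n=\sum_cV_{n(c)}+\beta_n,\qquad\beta_n:=\mathbb V(\tau_n)+2\,\mathrm{Cov}(\tau_n,Y_n).
$$

Lemma 3.4 and (4) give $\beta_n=O(\log^6n)$. Proposition 3.1(ii), with $r=7$ and $\kappa=0$, then gives $V_n=\sigma^2n+O(\log^7n)$, where

$$
\sigma^2=\sum_{h\ge1}\frac{\beta_{p_h}}{\ell_h}. \tag{9}
$$

The next lemma completes the proof of Theorem 2.1. Put $\psi_n(\theta):=\mathbb Ee^{\mathrm i\theta(C_n-\mu_n)}$.

**Lemma 3.6.** *We have $\sigma^2\ge(m-1)/(12m^2)$. Moreover, $|\psi_n(\theta)|\le e^{-cn\theta^2}$ for $|\theta|\le\pi$ and all large $n$.*

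*Proof.* Call $u$ a *twig* if its first two children $j,j+1$ belong to $T_n$ and are leaves of $T_n$. There are $t_n=(m-1)n/m^2+O(1)$ twigs, and the triples $\{u,j,j+1\}$ are disjoint. Condition on the whole input except the order within each of the pairs $\{X_j,X_{j+1}\}$. These orders are then independent fair coins.

Once both keys of a pair are inserted, the path from the root to $u$ holds the $|u|+1$ smallest among its former keys and these two. This does not depend on their order. Since $j$ and $j+1$ are leaves, the order has no effect on any other insertion.

Let $x<y$ be the keys of the pair. Let $s_x$ and $s_y$ count the keys on that path at time $j-1$ that exceed $x$ and $y$, respectively. If $y>H_{j-1}(u)$, both orders cost $s_x$. If $y<H_{j-1}(u)$, the order $(x,y)$ costs $s_x+s_y-1$ and the order $(y,x)$ costs $s_x+s_y$. In this second case call the twig *active*.

Conditionally, then, $C_n$ is a constant plus one independent Bernoulli$(\frac12)$ variable for each active twig.

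Now $H_{j-1}(u)=H_u(u)\ge X_u$, so the twig is active whenever $X_u>\max\{X_j,X_{j+1}\}$. These events are independent and have probability $\frac13$. Consequently,

$$
V_n\ge\frac{t_n}{12},\qquad|\psi_n(\theta)|\le\Bigl(\frac23+\frac13\Bigl|\cos\frac\theta2\Bigr|\Bigr)^{t_n},
$$

which proves the lemma. ∎

## 4 Normal approximation

We prove Theorem 2.2 by comparing $\psi_n$ with $g_n(\theta):=e^{-V_n\theta^2/2}$. Put $\varepsilon_n:=|\psi_n-g_n|$.

**Lemma 4.1.** *For all $n\ge1$ and all real $\theta$,*

$$
\varepsilon_n(\theta)\le\Bigl|\prod_c\psi_{n(c)}(\theta)-\prod_cg_{n(c)}(\theta)\Bigr|+K|\theta|^3n^{2/3}. \tag{10}
$$

*Proof.* The case $n=1$ is trivial. Let $\bar\tau$ and $\bar Y$ be the centred versions of $\tau_n$ and $Y_n$, and let $q=2+\log n$.

The martingale differences of $\bar Y$ are $d_i=\mathbb E[\Delta_iY_n\mid\mathcal F_i]$. Burkholder's inequality [2] gives $\|\sum d_i\|_r\le(r-1)(\sum\|d_i\|_r^2)^{1/2}$ for $r\ge2$. By (4), it follows that $\|\bar Y\|_{2q}=O(\sqrt n\log^4n)$.

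Write $\psi_Y=\prod_c\psi_{n(c)}$ for the characteristic function of $\bar Y$, and put $R(y)=e^{\mathrm i\theta y}-1-\mathrm i\theta y$. Then

$$
\psi_n=\psi_Y\,\mathbb Ee^{\mathrm i\theta\bar\tau}+\mathrm i\theta\,\mathbb E\bigl[(e^{\mathrm i\theta\bar\tau}-1)\bar Y\bigr]+\mathrm{Cov}\bigl(e^{\mathrm i\theta\bar\tau},R(\bar Y)\bigr).
$$

We estimate the three terms in turn.

By Taylor's formula, (4) and the bound $|\psi_Y-1|\le|\theta|\,\|\bar Y\|_2=O(|\theta|\sqrt n)$, the first term is

$$
\psi_Y-\tfrac12\theta^2\,\mathbb V(\tau_n)+O(|\theta|^3\sqrt n\log^4n).
$$

Taylor's formula and the Cauchy–Schwarz inequality show that the second term is

$$
-\theta^2\,\mathrm{Cov}(\tau_n,Y_n)+O(|\theta|^3\sqrt n\log^4n).
$$

For the third term, $|R'(y)|\le\theta^2|y|$ implies

$$
\|\Delta_iR(\bar Y)\|_q\le2\theta^2\|\Delta_iY_n\|_{2q}\|\bar Y\|_{2q}=O(\theta^2\sqrt n\log^7n).
$$

By Lemma 3.4, that term is $O(|\theta|^3\sqrt n\log^{10}n)$. Altogether,

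$$
\psi_n=\prod_c\psi_{n(c)}-\tfrac12\beta_n\theta^2+O(|\theta|^3n^{2/3}).
$$

The same expansion holds with $g$ in place of $\psi$. Indeed, the derivative of $e^{-V\theta^2/2}$ with respect to $V$ is $-\frac12\theta^2+O(|\theta|^3\sqrt V)$, and $V_n-\sum_cV_{n(c)}=\beta_n$. Subtracting the two expansions gives (10). ∎

*Proof of Theorem 2.2.* All the factors in (10) have modulus at most $1$, so

$$
\varepsilon_n\le\sum_c\varepsilon_{n(c)}+K|\theta|^3n^{2/3}.
$$

Proposition 3.1(i) gives $\varepsilon_n\le Kn|\theta|^3$.

Return to (10), and telescope the difference of the products. Each term contains one factor of modulus $\varepsilon_{n(c)}$ and at least one factor $\psi_{n(c')}$ or $g_{n(c')}$. All subtrees of the root have size of order $n$. By Lemma 3.6, for large $n$ and $|\theta|\le\pi$,

$$
\varepsilon_n(\theta)\le K|\theta|^3\bigl(ne^{-cn\theta^2}+n^{2/3}\bigr),
\qquad\text{and also}\qquad
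\varepsilon_n(\theta)\le2e^{-cn\theta^2}.
$$

Use the first bound when $|\theta|\le n^{-1/2}\log n$ and the second elsewhere. This gives

$$
\int_{-\pi}^\pi\frac{\varepsilon_n(\theta)}{|\theta|}\,d\theta=O(n^{-1/2}),\qquad\int_{-\pi}^\pi\varepsilon_n(\theta)\,d\theta=O(n^{-1}).
$$

By Esseen's smoothing inequality [9, §XVI.3], the Kolmogorov distance is at most a constant times the first integral, plus $O(V_n^{-1/2})$. The local limit theorem follows from the second integral and the inversion formula

$$
\mathbb P(C_n=k)=\frac1{2\pi}\int_{-\pi}^\pi e^{-\mathrm i\theta(k-\mu_n)}\psi_n(\theta)\,d\theta,
$$

since the integral of $g_n$ outside $[-\pi,\pi]$ is exponentially small. ∎

## 5 Exponential moments and tails

### 5.1 An inequality for the landing nodes

Let $\lambda_j$ be the node at which $X_j$ stops during its own insertion, so that $S_j=|j|-|\lambda_j|$. The next lemma compares these nodes with independent variables, the $k$th being uniform on $\{1,\dots,k\}$.

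**Lemma 5.1.** *If $z_1\ge z_2\ge\dots\ge z_n>0$, then*

$$
\mathbb E\prod_{j\le n}z_{\lambda_j}\le\prod_{k\le n}\frac{z_1+\dots+z_k}k .
$$

*Proof.* Put $E_j=-\log X_j$. Let $y_t(u)=-\log H_t(u)$ for $u\le t$, and $y_t(u)=0$ for $u>t$.

Consider time $j$, and let $u_0,\dots,u_d=j$ be the path from the root. Write $y_k=y_{j-1}(u_k)$ and $y_{-1}=\infty$, and define $\zeta(x)=z_{u_k}$ for $y_k<x<y_{k-1}$.

If $E_j=x$ lies in this interval, then $\lambda_j=u_k$. The value at $u_k$ rises from $y_k$ to $x$, and for $l>k$ the value at $u_l$ rises from $y_l$ to $y_{l-1}$. Hence $z_{\lambda_j}=\zeta(x)$ and

$$
\sum_u(z_u-1)\bigl(y_j(u)-y_{j-1}(u)\bigr)=\int_0^x\zeta(s)\,ds-x .
$$

The variable $E_j$ has density $e^{-x}$, and $\int_0^\infty\zeta(x)\exp(-\int_0^x\zeta)\,dx=1$. Successive conditioning therefore gives the identity

$$
\mathbb E\Bigl[\prod_{j\le n}z_{\lambda_j}\cdot\exp\Bigl(-\sum_{u\le n}(z_u-1)y_n(u)\Bigr)\Bigr]=1. \tag{11}
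$$

Let $E_{(1)}\ge\dots\ge E_{(n)}$ be the order statistics. The values $y_n(u)$ are a rearrangement of them, so

$$
\sum_u(z_u-1)y_n(u)\le\sum_k(z_k-1)E_{(k)}.
$$

The order statistics are independent of the relative order of the keys, which determines the $\lambda_j$. By Rényi's representation [18], they are jointly distributed as $\sum_{k\le l\le n}E_l/l$ for $1\le k\le n$. Thus

$$
\mathbb E\exp\Bigl(-\sum_k(z_k-1)E_{(k)}\Bigr)=\prod_{l\le n}\frac l{z_1+\dots+z_l}.
$$

Substituting into (11) proves the lemma. ∎

We record two consequences. First, take $z_u=e^{-\theta|u|}$ with $0\le\theta<\log m$. Since $k\ge m^{|k|-1}$,

$$
\mathbb Ee^{\theta C_n}\le\prod_{k\le n}\frac1k\sum_{u\le k}e^{\theta(|k|-|u|)}\le\Bigl(\frac m{1-e^\theta/m}\Bigr)^n. \tag{12}
$$

Second, suppose that $z_n\ge1$, and put $Z=\sum_u(z_u-1)$. Since $\log(1+x)\le\sqrt x$,

$$
\log\mathbb E\prod_jz_{\lambda_j}\le\sum_{k\le n}\log\Bigl(1+\frac Zk\Bigr)\le2\sqrt{nZ}. \tag{13}
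$$

### 5.2 The contribution of the upper levels

Call $h(u):=L-|u|$ the *altitude* of $u$. At most $m^{1-k}n$ nodes have altitude $k$. Split the sum (2) as $C_n=B_k+R_k$, where $B_k$ collects the tolls at altitudes at most $k$, and $R_k\ge0$ collects the others. Put $\theta_0:=\frac14\log m$.

**Lemma 5.2.** *(i) For all $n,s\ge1$, we have $\log\mathbb Ee^{\theta_0R_{2s}}\le Knm^{-s/4}$.*

*(ii) For every fixed $\beta>0$, we have $\log\mathbb Ee^{\beta\tau_n}=o(n)$.*

*Proof.* Divide $(0,1]$ into $M$ equal bins, and let $\hat X_j=\lceil MX_j\rceil/M$. Almost surely $X_j<\hat X_j$. Define

$$
\hat S_j:=\#\{u\prec j:u\notin F_{j-1}(\hat X_j)\}\le S_j .
$$

This counts the swaps of $X_j$ with keys from higher bins. Define $\hat C_n$, $\hat\tau^{(u)}$ and $\hat B_k$ from these counts in the same way as before.

By Lemma 3.2 with $i=1$,

$$
\hat S_j-\hat S_j^0=\mathbf 1\{X_1\ge\hat X_j\}\,P_j(\hat X_j)\qquad(j\ge2).
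$$

Whenever this equals $1$, the walk with threshold $\hat X_j$ takes a step. There are only $M$ such walks. Applying this in each subtree gives the deterministic bound

$$
0\le\hat\tau^{(u)}\le Mh(u). \tag{14}
$$

Call $j$ a *tie* if $S_j>\hat S_j$. The key displaced from $\lambda_j$ is then in the same bin as $X_j$. If also $h(\lambda_j)\le s$, then $S_j\le s$, and $\lambda_j$ is one of the $s$ nearest proper ancestors of $j$.

Let $G$ count the indices $j$ for which $X_j$ shares a bin with the key, at time $j-1$, of one of these ancestors. Each index is counted with conditional probability at most $s/M$. Therefore

$$
\log\mathbb Ee^{\beta G}\le nse^\beta/M\qquad(\beta\ge0). \tag{15}
$$

Put

$$
Q:=\#\{j:h(\lambda_j)>s\},\qquad U:=\sum_jh(\lambda_j)\mathbf 1\{h(\lambda_j)>s\}.
$$

There are at most $G+Q$ ties, and $C_n-\hat C_n\le sG+U$.

(i) We may assume $2s<L$, since otherwise $R_{2s}=0$. Take $M=m^s$. Now $B_{2s}$ is the total cost of the subtrees at altitude $2s$, so $\hat B_{2s}\le B_{2s}$. By (14),

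$$
R_{2s}\le(C_n-\hat C_n)+(\hat C_n-\hat B_{2s})\le sG+U+Ksnm^{-s}.
$$

By (15), $\log\mathbb Ee^{2\theta_0sG}\le nsm^{-s/2}$.

Apply (13) with $z_u=m^{h(u)/2}$ when $h(u)>s$, and $z_u=1$ otherwise. Then $Z=O(nm^{-s/2})$, so $\log\mathbb Ee^{2\theta_0U}=O(nm^{-s/4})$. The Cauchy–Schwarz inequality proves (i).

(ii) Each difference $S_j-S_j^0$ is at most $1$. If $j$ is not a tie, it is also at most $\hat S_j-\hat S_j^0$. Hence $\tau_n\le ML+G+Q$.

Apply (13) with $z_u=e^{2\beta}$ when $h(u)>s$, and $z_u=1$ otherwise. Together with (15) and the Cauchy–Schwarz inequality, this gives

$$
\log\mathbb Ee^{\beta\tau_n}\le\beta ML+nse^{2\beta}/M+Kne^\beta m^{-s/2}.
$$

Divide by $n$, and let $n$, $M$ and $s$ tend to infinity in that order. ∎

### 5.3 Proof of Theorem 2.3

By Markov's inequality, it suffices to find $\theta_1>0$ such that

$$
\log\mathbb Ee^{\theta(C_n-\mu_n)}\le Kn\theta^2\qquad(|\theta|\le\theta_1,\ n\ge1). \tag{16}
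$$

Let $\theta\ne0$ be small, and put $s=\lceil4\log_m(1/|\theta|)\rceil$, $B=B_{2s}$ and $R=R_{2s}$.

Lemma 5.2(i) gives $\log\mathbb Ee^{\theta_0R}\le Kn|\theta|$, and hence $\mathbb ER\le Kn|\theta|$. For $\theta>0$, Jensen's inequality gives $\log\mathbb Ee^{2\theta R}\le(2\theta/\theta_0)\log\mathbb Ee^{\theta_0R}$. For $\theta<0$, we use $R\ge0$. In both cases,

$$
\log\mathbb Ee^{2\theta(R-\mathbb ER)}\le Kn\theta^2 .
$$

Let $\Sigma_k$ be the sum of the centred tolls at altitude $k$. Note that $\Sigma_0=0$. For $k\ge1$ these tolls are independent, and by Lemma 3.3 each uncentred toll satisfies $\mathbb E\exp(\tau^{(u)}/(Kk^2))\le2$. Expanding the exponential, we obtain

$$
\log\mathbb Ee^{t\Sigma_k}\le Knm^{-k}k^4t^2\qquad(|t|\le c/k^2).
$$

Apply Hölder's inequality with the weights $1/(2k^2)$, whose sum is less than $1$. This gives

$$
\log\mathbb Ee^{2\theta(B-\mathbb EB)}\le\sum_{k=1}^{2s}\frac1{2k^2}\log\mathbb Ee^{4k^2\theta\Sigma_k}\le Kn\theta^2\sum_{k\ge1}k^6m^{-k},
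$$

provided that $|\theta|s^4$ is sufficiently small. That holds for all small $\theta$. The Cauchy–Schwarz inequality now gives (16). ∎

### 5.4 Proof of Theorem 2.4

**Perfect trees.** Put $\Lambda_h(\theta):=\ell_h^{-1}\log\mathbb Ee^{\theta C_{p_h}}$. Since $\tau_n\ge0$ in (1), this is nondecreasing in $h$ for $\theta\ge0$, and nonincreasing in $h$ for $\theta\le0$. Let $\Lambda$ be its limit.

The function $\Lambda$ is convex and nondecreasing, and $\Lambda(\theta)\ge\omega\theta$ by Jensen's inequality. By (12), it is finite on $(-\infty,\log m)$, and therefore continuous there.

A decreasing input costs $\sum_{j\le n}|j|=n\log_mn-O(n)$ swaps and has probability $1/n!$. Thus $n^{-1}\log\mathbb Ee^{\theta C_n}\to\infty$ for $\theta>\log m$.

**General sizes.** For fixed $k$, write

$$
C_n=Y_{n,k}+D_{n,k},\qquad Y_{n,k}:=\sum_{|u|=k}C^{(u)}. \tag{17}
$$

Here $D_{n,k}\ge0$ is a sum of a bounded number of tolls. By Lemma 5.2(ii) and Hölder's inequality, $\log\mathbb Ee^{\beta D_{n,k}}=o(n)$ for every fixed real $\beta$.

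The subtrees at depth $k$ are independent. Their sizes are of order $nm^{-k}$, and all but at most one are perfect. For $\theta<\log m$, we bound the exceptional subtree by (12) and Jensen's inequality, and obtain

$$
n^{-1}\log\mathbb Ee^{\theta Y_{n,k}}=\Lambda(\theta)+O_\theta(m^{-k})+o(1).
$$

For $r>1$, Hölder's inequality gives

$$
r\log\mathbb Ee^{\theta Y_{n,k}/r}-o(n)\le\log\mathbb Ee^{\theta C_n}\le r^{-1}\log\mathbb Ee^{r\theta Y_{n,k}}+o(n).
$$

Let $n\to\infty$, then $k\to\infty$, and then $r\downarrow1$. This proves convergence to $\Lambda(\theta)$ along all $n$.

**The rate function.** By (16), $\omega\theta\le\Lambda(\theta)\le\omega\theta+K\theta^2$ near zero. Hence $I(x)>0$ for $x\ne\omega$. The supremum defining $I(x)$ may be restricted to those $\theta$ with the sign of $x-\omega$. Markov's inequality therefore gives the upper bounds for both tails.

For $x\ge\omega$ we have $I(x)\le(x-\omega)\log m$. Comparing with each fixed $\theta<\log m$ shows that $I(x)\sim x\log m$.

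The cost is zero exactly when the input is already a heap. By Proposition 3.1(i),

$$
\mathbb P(C_n=0)=\prod_{u\le n}\frac1{n(u)}\ge e^{-Kn}. \tag{18}
$$

So $\Lambda\ge-K$, and $I$ is finite on $[0,\infty)$. Being convex, it is continuous on $(0,\infty)$.

**Lower bound for the right tail.** Let $x'>x>\omega$, and fix $h$. Apply Proposition 3.1(ii) with $b_n=\mathbf 1\{n=p_h\}$. It shows that $n/\ell_h+O_h(\log n)$ nodes $u$ satisfy $n(u)=p_h$.

The subtrees at these nodes are disjoint. As all tolls are nonnegative, $C_n$ is at least the sum of their independent costs. Cramér's theorem [6, §2.2] gives

$$
\liminf n^{-1}\log\mathbb P(C_n\ge xn)\ge-\sup_{\theta\ge0}\bigl(\theta x'-\Lambda_h(\theta)\bigr).
$$

Fix $\theta_2>\log m$. Since $\Lambda_h(\theta_2)\to\infty$, concavity shows that the supremum is attained in $[0,\theta_2]$ for large $h$. For a decreasing sequence of continuous functions on a compact interval, the maxima converge to the supremum of the limit.

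Also $\Lambda(\log m)=\sup_{\theta<\log m}\Lambda(\theta)$, by monotonicity in both $h$ and $\theta$. The suprema therefore tend to $I(x')$. Let $x'\downarrow x$.

**Lower bound for the left tail.** For $x\ge0$, put

$$
J(x):=\limsup_{n\to\infty}\bigl(-n^{-1}\log\mathbb P(C_n\le xn)\bigr).
$$

This function is nonincreasing, and it is bounded by (18). We must show that $J\le I$ on $(0,\omega)$.

Let $x,y\ge0$, $0<t<1$ and $\delta>0$. In (17), divide the subtrees into two groups, one of which has total size $(t+O(m^{-k}))n$. Require a cost of at most $x$ per node in each subtree of that group, and at most $y$ per node in each of the others. These requirements are independent, while $\mathbb P(D_{n,k}>\delta n/2)$ decays faster than any exponential. Letting $n\to\infty$ and then $k\to\infty$, we get

$$
J(tx+(1-t)y+\delta)\le tJ(x)+(1-t)J(y).
$$

Thus the right limit $J_+(x):=J(x+)$ is convex on $[0,\infty)$. It is continuous on $(0,\infty)$, so by monotonicity it agrees with $J$ there.

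Let $\theta<0$ be a point where $\Lambda$ is differentiable, and put $x_\theta=\Lambda'(\theta)\in[0,\omega]$. Under the probability measure with density proportional to $e^{\theta C_n}$, Markov's inequality shows that $C_n/n\to x_\theta$ in probability. Changing the measure back gives

$$
J_+(x_\theta)\le\theta x_\theta-\Lambda(\theta).
$$

Now fix $x\in(0,\omega)$, and let $\theta_*\le0$ be the slope of a supporting line of $J_+$ at $x$. Then

$$
J(x)\le J_+(x_\theta)-\theta_*(x_\theta-x)\le(\theta-\theta_*)x_\theta+\theta_*x-\Lambda(\theta).
$$

Let $\theta\to\theta_*$ through negative points of differentiability, which are dense in $(-\infty,0)$. We obtain $J(x)\le\theta_*x-\Lambda(\theta_*)\le I(x)$. This completes the proof. ∎

## 6 Extensions

The other usual measure of cost is the number $\Gamma_n$ of key comparisons. An insertion makes one comparison for each swap, and one more unless the key ends at the root. Hence

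$$
\Gamma_n=C_n+n-\mathcal R_n,
$$

where $\mathcal R_n$ is the number of left-to-right minima of the input.

This number is a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1n$. Its mean and variance are $O(\log n)$, and $\log\mathbb Ee^{\beta\mathcal R_n}=O_\beta(\log n)$ for every fixed $\beta$. Slutsky's theorem and the continuity of $I$ give the following consequence of Theorems 2.1, 2.2 and 2.4.

**Corollary 6.1.** *The number of comparisons satisfies*

$$
\mathbb E\Gamma_n=(\omega+1)n+O(\log^2n),\qquad\mathbb V(\Gamma_n)\sim\sigma^2n,\qquad\frac{\Gamma_n-(\omega+1)n}{\sigma\sqrt n}\xrightarrow{d}\mathcal N(0,1).
$$

*The tail estimates of Theorem 2.4 hold with $\Gamma_n-n$ in place of $C_n$.*

We have not determined whether $\Lambda$ is finite at the critical value $\log m$. Our argument also does not cover the second phase of Heapsort. There the path followed by a key depends on the values stored in the heap, and Lemma 3.2 no longer applies.
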